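# The algebraic structure of countably compact Abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gödel's constructible universe we describe all Abelian groups that admit a countably compact group topology, with no restriction on cardinality. For groups of cardinality at most 𝔠 we obtain the classification in ZFC. We also show that the Dikranjan–Shakhmatov classification for cardinality at most 2^𝔠 is independent of ZFC.

## 1. Introduction

All groups are Abelian and all group topologies are Hausdorff. For integers m, n ≥ 1 put G[n] = {g : ng = 0} and mG[n] = m(G[n]). The group G is *bounded* if mG = 0 for some m. Let r(G) be the torsion-free rank, and let

μ(G) = min{|mG| : m ≥ 1}.

Call a group topology *good* if all its finite powers are countably compact and every convergent sequence is eventually constant.

Which groups admit a countably compact group topology? The compact version of this problem is classical, and the pseudocompact version was recently solved in [DDS]. Two necessary conditions are known.

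- **PS:** G is bounded or r(G) ≥ 𝔠.
- **CC:** each mG[n] is finite or has cardinality at least 𝔠.

### Previous results

Dikranjan and Tkachenko [DT] proved under Martin's Axiom that PS and CC suffice when |G| ≤ 𝔠. For non-torsion groups, Bellini, Boero, Rodrigues and Tomita [BBRT] weakened the hypothesis to the existence of 𝔠 selective ultrafilters. A ZFC classification at 𝔠 is asked for in [BRT2, Problem 6.3] and [T, Question 6(b)].

Dikranjan and Shakhmatov [DS2] forced a model in which PS and CC suffice when |G| ≤ 2^𝔠. They asked whether this holds in ZFC; see [DS3].

Above 2^𝔠 there are consistency results for special classes: torsion groups [CT], rational vector spaces [BRT1], and free groups [BHRT].

In ZFC, countably compact groups without non-trivial convergent sequences were first constructed in [HMRS]. These are Boolean of size 𝔠; size 2^𝔠 was reached in [TT]. Trianon Fraga and Rodrigues [TR] recently obtained such topologies on all torsion-free groups of size 𝔠.

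### New results

Silver's principle W, which holds in L, is stated in Section 7.

**Theorem A.** Assume GCH and W; for example, assume V = L. The following are equivalent for every group G.

1. G admits a countably compact group topology.
2. G admits a good topology.
3. Both of the following hold:
   - (a) each mG[n] is finite or has cardinality of uncountable cofinality;
   - (b) either G is bounded, or r(G) has uncountable cofinality and μ(G) ≤ max{r(G), ℵ₂}.

GCH alone suffices except when r(G) = ℵ₁ and μ(G) = ℵ₂.

For example, in L the group ℚ^(ℵ₁) ⊕ (ℚ/ℤ)^(ℵ₂) admits a countably compact group topology, but ℚ^(ℵ₂) ⊕ (ℚ/ℤ)^(ℵ₃) does not.

**Theorem B (ZFC).** Let |G| = κ = κ^ω ≤ 2^𝔠. Suppose that G is bounded or r(G) = κ, and that each mG[n] is finite or has size κ. Then G admits a good topology.

Consequently, a group of size at most 𝔠 admits a countably compact group topology if and only if it satisfies PS and CC, and it then admits a good one.

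**Theorem C.** The group ℝ ⊕ (ℚ/ℤ)^(2^𝔠) satisfies PS and CC. Whether it admits a countably compact group topology is independent of ZFC.

Thus the question of Dikranjan and Shakhmatov has a negative answer. Theorem A uses axioms beyond ZFC, and Theorem C shows that ZFC cannot decide even this one explicit case.

### Method

The main idea comes from Bellini, Rodrigues and Tomita [BRT1]. They choose a basis of an ultrapower of ℚ^(κ) modulo the constants and assign a fresh independent limit to each basis element. Characters respecting these limits are built on countable subgroups and then extended by recursion.

For a general group no such basis exists. We use instead many subgroups of ultrapowers that do have bases, as is done for free groups in [BHRT]. The necessity part of Theorem A, and Theorem C, rest on new ZFC bounds for μ(G), proved in Section 6.

## 2. Preliminaries

We use the following known facts.

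**(F1)** Countably compact groups are precompact, so their continuous characters separate points. If G is countably compact, so are mG and mG[n].

**(F2)** An infinite countably compact group has size at least 𝔠. Under GCH its size has uncountable cofinality [vD].

**(F3)** A countably compact torsion group is bounded [CR]. A non-torsion one has rank at least 𝔠 [DS1].

These facts give the necessity of PS and CC.

**(F4)** There are 2^𝔠 weak P-points in ω* [Ku]. Selective ultrafilters are P-points, hence weak P-points. Countably many distinct weak P-points have pairwise disjoint members. Under CH there are 2^𝔠 pairwise non-isomorphic selective ultrafilters.

Below, q denotes ∞ or a prime power ℓ^k > 1. A *basis* of a group L is a set B of elements of such orders with L = ⊕_{b∈B}⟨b⟩.

**(F5)** Bounded groups and finitely generated groups have bases. If G is pure in M and M/G has a basis, then G is a direct summand of M [F].

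We identify G with the constants in a reduced power G^ω/𝓕. It is a pure subgroup there. Put

κ_∞(G) = r(G), and κ_q(G) = |ℓ^{k−1}G[ℓ^k]| for q = ℓ^k.

**Lemma 1.** If κ_q(G) is uncountable and H ≤ G has size less than κ_q(G), then some y ∈ G of order q satisfies ⟨y⟩ ∩ H = 0.

*Proof.* If q = ∞, take y of infinite order modulo H. If q = ℓ^k, take y ∈ G[q] with ℓ^{k−1}y ∉ H. ∎

Borrowing a term from [BRT1], a *stack* in G is a pair (L, σ). Here L is a finite product of groups ℤ and ℤ/ℓ^k, and σ is a sequence of homomorphisms σ_n : L → G such that n ↦ σ_n(x) is finite-to-one for every x ≠ 0.

If L has an element of prime-power order q, then κ_q(G) is infinite. If L has an element of infinite order, then G is unbounded.

**Lemma 2.** Given f₁, …, f_k ∈ G^ω, after passing to a common subsequence there are a stack (L, σ) and elements c_i ∈ G, x_i ∈ L with f_i(n) = c_i + σ_n(x_i) for all i and n.

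*Proof.* By diagonalization, arrange that each integer combination of the f_i is eventually constant or eventually injective. By (F5), the subgroup of G^ω/fin generated by G and the classes [f_i] has the form G ⊕ L.

Represent the members of a basis of L by sequences of the same orders. This defines the σ_n. For x ≠ 0 the sequence σ_n(x) is not eventually constant, so it is eventually injective. Finally, discard finitely many terms. ∎

Let 𝕋 ⊂ ℂ be the unit circle. Let Ĝ = Hom(G, 𝕋) be the compact group of all characters, with normalized Haar measure.

**Lemma 3.** Let U ⊆ Ĝ be non-empty and open.

(a) Let L be finitely generated, let σ_n ∈ Hom(L, G), and let 𝓕 be a filter on ω. Suppose that {n : σ_n(x) ≠ g} ∈ 𝓕 for all x ≠ 0 and g ∈ G. Then for every non-empty open O ⊆ Hom(L, 𝕋),

{n : ψ∘σ_n ∈ O for some ψ ∈ U} ∈ 𝓕.

(b) If (z_n) is an injective sequence in G, then for all large n some ψ ∈ U satisfies |ψ(z_n) − 1| > 1.

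*Proof.* Take a continuous u ≥ 0 supported in U with integral 1. By Bessel's inequality, ∫u(ψ)ψ(g)dψ tends to 0 as g leaves finite sets. This proves (b), since |w − 1| ≤ 1 implies Re w ≥ 1/2 for w ∈ 𝕋.

It also shows that ∫u(ψ)v(ψ∘σ_n)dψ → ∫v along 𝓕 for every trigonometric polynomial v on Hom(L, 𝕋). By uniform approximation the same holds for continuous v. Taking v ≥ 0 non-zero and supported in O proves (a). ∎

## 3. From bases in ultrapowers to topologies

Let G be infinite. A *scheme* for G assigns to each member t of a set of labels:

- a free ultrafilter p_t;
- a subgroup L_t ≤ G^ω/p_t with L_t ∩ G = 0;
- a basis B_t of L_t.

Let 𝒜 be the disjoint union of the B_t, and let o(a) be the order of a ∈ 𝒜. We require the following counting condition.

**(C)** If an order q occurs in 𝒜, then κ_q(G) is uncountable and q occurs at most κ_q(G) times.

For a ∈ B_t put p_a = p_t. Fix a representative g_a ∈ G^ω of a, with o(a)g_a = 0 when o(a) is finite. For each n, the assignment a ↦ g_a(n) then defines a homomorphism L_t → G.

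### Choosing the limits

By (C), there is an injection a ↦ (ξ_a, o(a)) with ξ_a < κ_{o(a)}(G). List the possible orders in type ω, and well-order 𝒜 lexicographically by these pairs. Then a has fewer than κ_{o(a)}(G) predecessors.

Recursively, let G_a be generated by the ranges of the g_b for b ≤ a and by the y_b for b < a. By Lemma 1, choose y_a ∈ G of order o(a) with

⟨y_a⟩ ∩ G_a = 0.

The assignment a ↦ y_a defines homomorphisms y^t : L_t → G.

### Runs

Fix a countable Γ ⊆ 𝒜, an element d ≠ 0, and an injective sequence (z_n) in G. Let h₀ = d, h₁, … list d and the y_a for a ∈ Γ, with repetitions allowed. Put δ_j = 2^{−j−4}.

A *run* constructs characters φ_j and finite sets E_j. It starts with E₀ = {d} and a character φ₀ with |φ₀(d) − 1| > 1.

At stage j, a *move* consists of a finite set P_j ⊆ Γ × ω and a character ψ_j such that

- |ψ_j(e) − φ_j(e)| < δ_j for e ∈ E_j;
- |ψ_j(g_a(n)) − φ_j(y_a)| < δ_j for (a, n) ∈ P_j.

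The empty move, with P_j = ∅ and ψ_j = φ_j, is always available.

After a move, put E′ = E_j ∪ {g_a(n) : (a, n) ∈ P_j}. By Lemma 3(b), choose k_j ≥ j and φ_{j+1} such that

|φ_{j+1} − ψ_j| < δ_j on E′, and |φ_{j+1}(z_{k_j}) − 1| > 1.

Put E_{j+1} = E′ ∪ {z_{k_j}, h_{j+1}}. We make these choices by a fixed rule, so a run is determined by its moves.

A run is *successful* if {n : (a, n) ∈ ⋃_j P_j} ∈ p_a for every a ∈ Γ.

**Proposition 4.** Suppose a successful run exists for all Γ, d and (z_n). Then G has a group topology without non-trivial convergent sequences in which f has a p_t-limit whenever [f]_{p_t} ∈ G ⊕ L_t.

*Proof.* Call a character φ *admissible* if

p_a-lim φ(g_a(n)) = φ(y_a)  (1)

for every a ∈ 𝒜. Given d and (z_n), we find an admissible φ with φ(d) ≠ 1 and φ(z_n) ↛ 1. This suffices. Indeed, the admissible characters then induce a Hausdorff group topology with no injective sequence converging to 0, and in this topology y_a is the p_a-limit of g_a.

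*A countable subgroup.* Put G_a⁺ = G_a ⊕ ⟨y_a⟩. The sets G_a⁺ ∖ G_a are pairwise disjoint. Closing off in ω steps gives a countable subgroup H, containing d and all z_n, that contains y_a and the range of g_a whenever it meets G_a⁺ ∖ G_a. Let Γ be the countable set of a for which H meets G_a⁺ ∖ G_a.

For a ∉ Γ we have

⟨y_a⟩ ∩ (H + G_a) = 0.  (2)

To see this, suppose ky_a = h + g with h ∈ H and g ∈ G_a. Then h ∈ G_a⁺, so h ∈ G_a, and therefore ky_a = 0.

*A character on H.* Take a successful run for Γ, and let φ be a cluster point of (φ_j) in Ĝ. On E_j we have |φ − φ_j| ≤ Σ_{i≥j}2δ_i = 4δ_j ≤ 1/4. Hence φ(d) ≠ 1 and |φ(z_{k_j}) − 1| > 3/4 for all j.

If (a, n) ∈ P_j and y_a ∈ E_j, then

|φ(g_a(n)) − φ(y_a)| ≤ 4δ_{j+1} + δ_j + δ_j + 4δ_j = 8δ_j.

Each P_j is finite and the run is successful, so (1) holds for all a ∈ Γ.

*Extension.* Keep only φ|H, and extend it by recursion along 𝒜. At step a, first extend arbitrarily to H + G_a, using the divisibility of 𝕋. If a ∈ Γ, then (1) already holds.

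If a ∉ Γ, define φ(y_a) by (1). This is legitimate by (2), and because the limit is an o(a)-th root of unity when o(a) is finite. At the end, extend arbitrarily to G. ∎

## 4. Groups of arbitrary cardinality

The next proof uses a standard diagonalization for selective ultrafilters.

**Lemma 5.** If the p_t are pairwise non-isomorphic selective ultrafilters, then successful runs always exist.

*Proof.* If Γ is empty, use empty moves. Otherwise list without repetition the labels t_i with B_{t_i} ∩ Γ ≠ ∅, indexed by an initial segment of ω. Put p_i = p_{t_i}. Write Γ as an increasing union of finite sets Γ_j.

Say that a move at stage j has *form* (i, n) if P_j = (Γ_j ∩ B_{t_i}) × {n}. At any position, such a move exists for p_i-almost all n. This follows from Lemma 3(a), applied to L = ⟨Γ_j ∩ B_{t_i}⟩ and to neighbourhoods of φ_j and φ_j∘y^{t_i}. Its hypothesis holds because L_{t_i} ∩ G = 0. Fix one such move whenever one exists.

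Consider finite runs made of these moves, with forms (i_k, n_k) satisfying i_k ≤ n_k and n₀ < n₁ < ⋯. Only finitely many have all n_k < N. Let X_i(N) be the set of n for which a move of form (i, n) is available after each of them. Then X_i(N) ∈ p_i, and these sets decrease with N.

Choose Y_i ∈ p_i, contained in X_i(i) ∩ [i, ∞) and almost contained in every X_i(N). For each N the set ⋃_i(Y_i ∖ X_i(N)) is finite, since only i < N contribute. We can therefore partition ω into consecutive finite intervals, with index map π, so that

n ∈ Y_i and π(n) ≥ π(n′) + 2 imply n ∈ X_i(n′ + 1).  (3)

By selectivity, shrink Y_i so that π is injective on it. The ultrafilter u_i = π(p_i) and its shift u_i + 1 are isomorphic to p_i, and they differ by parity. So all these ultrafilters are distinct. By (F4), choose pairwise disjoint sets Z_i ∈ u_i and Z_i′ ∈ u_i + 1, and put

A_i = {n ∈ Y_i : π(n) ∈ Z_i and π(n) + 1 ∈ Z_i′} ∈ p_i.

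The A_i are disjoint, and distinct points of their union have π-values at least 2 apart.

Enumerate the union increasingly as (n_j), with n_j ∈ A_{i_j}. By (3) and A_i ⊆ X_i(0), we can make the move of form (i_j, n_j) at every stage j. For a ∈ Γ ∩ B_{t_i}, the pair (a, n) is used for all but finitely many n ∈ A_i. So the run is successful. ∎

**Theorem 6.** Assume there are 𝔠 pairwise non-isomorphic selective ultrafilters. Suppose that:

- for each prime power q, either κ_q(G) is finite or κ_q(G)^ω = κ_q(G);
- G is bounded or μ(G)^ω = r(G).

Then G admits a good topology.

*Proof.* We may assume G is infinite. By Zorn's lemma, take a maximal family 𝒢 of functions from infinite subsets of ω to G with this property: for distinct g₁, …, g_k ∈ 𝒢 (k ≥ 1), non-zero integers v_i, and c ∈ G, the equation Σv_i g_i(n) = c has only finitely many solutions in the common domain.

By maximality, for any G-valued function f on an infinite subset of ω there are an infinite A ⊆ dom f and m ≥ 1 such that

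mf = c + Σv_i g_i on A,  (4)

where c ∈ G, g_i ∈ 𝒢 and A ⊆ dom g_i. The sum may be empty. Shrinking A repeatedly and multiplying the integers m, we can use the same A and m for any finitely many sequences f.

The labels are the 𝔠 pairs t = (A, m), with A ⊆ ω infinite and m ≥ 1. Choose pairwise non-isomorphic selective ultrafilters p_t with A ∈ p_t.

The classes of those g ∈ 𝒢 with dom g ∈ p_t generate a free subgroup F_t of G^ω/p_t, and F_t ∩ G = 0. Put

M_t = {x ∈ G^ω/p_t : mx ∈ G + F_t}, and Q = M_t/G.

The group mQ embeds in F_t, so it is free. Hence Q ≅ Q[m] ⊕ mQ has a basis. By (F5), M_t = G ⊕ L_t, where L_t has a basis B_t.

We check (C). For the elements a ∈ B_t of order q = ℓ^k, the multiples ℓ^{k−1}a are distinct non-constant members of the ultrapower of ℓ^{k−1}G[q]. So there are none if κ_q(G) is finite, and at most κ_q(G)^ω = κ_q(G) otherwise.

If G is bounded, no element of B_t has infinite order. Otherwise choose m₀ with |m₀G| = μ(G). Multiplication by m₀ injects the infinite-order elements of B_t into the ultrapower of m₀G, so there are at most r(G) of them. All the infinite bounds are at least 𝔠, so summing over the labels gives (C).

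Apply Lemma 5 and Proposition 4. By (4), any finitely many sequences have their classes in a common M_t, and hence have p_t-limits. Thus all finite powers are countably compact. ∎

**Corollary 7.** Let G be bounded. Suppose each κ_q(G) is finite or satisfies κ_q(G)^ω = κ_q(G) ≥ 2^𝔠. Then G has a group topology without non-trivial convergent sequences in which every sequence has a limit along every selective ultrafilter.

*Proof.* Take one p_t from each isomorphism class of selective ultrafilters. There are at most 2^𝔠 labels. By (F5), G^ω/p_t = G ⊕ L_t, where L_t has a basis. The preceding count gives (C). Apply Lemma 5 and Proposition 4. ∎

## 5. The ZFC construction

We now replace selectivity by the block-and-deletion method of [HMRS] and [TR]. The next lemma extends the finite step of [TR] from single sequences in torsion-free groups to arbitrary stacks.

**Lemma 8.** For r ≥ 1 and δ > 0 there is an integer b(r, δ) ≥ 1 with the following property. For every group L with finite basis B and every finite non-empty set I, there is a finite K′ ⊆ L for which the following holds.

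Let σ_n ∈ Hom(L, G) for n ∈ I, and suppose the map

S(x) = Σ_{n∈I} σ_n(x_n)

is injective on (K′)^I. Let E ⊆ G have size at most r, let φ ∈ Ĝ, and let θ ∈ Hom(L, 𝕋). Then there are ψ ∈ Ĝ and I′ ⊆ I, with |I ∖ I′| ≤ b(r, δ), such that

- |ψ(e) − φ(e)| < δ for e ∈ E;
- |ψ(σ_n(a)) − θ(a)| < δ for n ∈ I′ and a ∈ B.

*Proof.* Put η = δ²/(16r), and choose R with (1 + η)^R > (2R + 1)^r. Set b(r, δ) = (4R + 1)^r.

Let F_k consist of the combinations of elements of E with integer coefficients in [−k, k]. Since |F₀| = 1 and |F_R| ≤ (2R + 1)^r, some k < R has |F_{k+1}| ≤ (1 + η)|F_k|. Put F = F_k. Then |F − F| ≤ b(r, δ). For each e ∈ E, at most η|F| elements f ∈ F have f − e ∉ F.

The same argument in L, with η′ = δ²/(16|I|(|B| + 1)), gives a finite non-empty K ⊆ L such that, for each a ∈ B, at most η′|K| elements x ∈ K have x − a ∉ K. Put K′ = K − K. It depends only on L, B, I and δ.

Each non-zero element of F − F has at most one representation S(x) with x ∈ (K′)^I. For each such representation, delete from I one index n with x_n ≠ 0. Let I′ be the remaining set. Then (f, x) ↦ f + S(x) is injective on F × K^{I′}, where x is extended by zero. Let X be its image.

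Define w : G → ℂ to be zero outside X and, on X, by

w(f + S(x)) = φ(f)^{−1} ∏_{n∈I′} θ(x_n)^{−1}.

For a pair (h, c) = (e, φ(e)) with e ∈ E, we have w(y − h) = cw(y) for all but at most η|X| points y ∈ X. Both functions of y have modulus 1 on their supports, which have size |X|. Hence

‖w(· − h) − cw‖₂² ≤ 4η|X|.

The same holds with η′ for the pairs (h, c) = (σ_n(a), θ(a)), where n ∈ I′ and a ∈ B.

Put ŵ(ψ) = Σ_y w(y)ψ(y). By Parseval's identity, |ŵ(ψ)|²dψ/|X| is a probability measure on Ĝ. The integral of |ψ(h) − c|² against it equals ‖w(· − h) − cw‖₂²/|X|.

Summed over all the pairs (h, c), these integrals total at most 4ηr + 4η′|I||B| < δ². So some ψ satisfies all the required inequalities. ∎

**Proof of Theorem B.** Define integers r_j and consecutive intervals I_j partitioning ω by

r₀ = 1, |I_j| = (j + 1)b(r_j, δ_j), r_{j+1} = r_j + j|I_j| + 2.

The labels are the κ finite tuples of sequences in G. For a label t, take a stack (L_t, σ^t) from Lemma 2 and a basis B_t of L_t. Let K′_j be given by Lemma 8 for L_t, B_t, I_j and δ_j.

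Pass to a further subsequence so that, for every j, the map x ↦ Σ_{n∈I_j}σ^t_n(x_n) is injective on (K′_j)^{I_j}. To do this, choose the terms one at a time. For each non-zero x ∈ K′_j − K′_j, the next value σ^t_n(x) needs only to avoid a finite set determined by the earlier terms of its block.

Choose distinct weak P-points u_t. Consider the sets ⋃_{j∈J}I′_j, where J ∈ u_t, I′_j ⊆ I_j, and |I′_j|/|I_j| → 1 as j → ∞ in J. Their finite intersections are infinite. Let p_t be a free ultrafilter containing all of them.

The map x ↦ [(σ^t_n(x))_n] embeds L_t in G^ω/p_t, with image meeting G trivially. Take g_a(n) = σ^t_n(a). If an order q occurs in some B_t, the hypotheses give κ_q(G) = κ. So (C) holds, and we have a scheme.

Fix Γ, d and (z_n). For the countably many t with B_t ∩ Γ ≠ ∅, choose pairwise disjoint J_t ∈ u_t with min J_t ≥ |B_t|. We build a run in which |E_j| ≤ r_j.

At a stage j ∈ J_t, apply Lemma 8 to I_j, E_j, φ_j and θ = φ_j∘y^t. This gives a move with

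P_j = (B_t ∩ Γ) × I′_j, where |I_j ∖ I′_j| ≤ |I_j|/(j + 1).

At all other stages make the empty move. The definition of r_{j+1} preserves the bound on |E_j|. Since ⋃_{j∈J_t}I′_j ∈ p_t, the run is successful.

By Proposition 4, there is a topology without non-trivial convergent sequences in which each finite tuple t has a subsequence with a p_t-limit. This topology is good.

For the last assertion, an infinite group of size at most 𝔠 that satisfies PS and CC meets the hypotheses with κ = 𝔠. Finite groups are trivial to handle. ∎

## 6. Obstructions

**Theorem 9 (ZFC).** Let G be an unbounded countably compact group. Put λ = r(G) and μ = μ(G).

1. μ ≤ λ^𝔠.
2. If λ is a singular strong limit cardinal, then μ = λ.
3. If μ > 𝔠^{|α|} for all α < λ, then there is a tree of height λ with at most λ nodes and at least μ cofinal branches.

*Proof.* Let t(G) be the torsion subgroup. By (F3), λ ≥ 𝔠. Also |G/t(G)| = λ ≤ μ.

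*Setup for (1) and (2).* Suppose μ > ρ, where ρ is infinite, and let 1 ≤ ν ≤ ρ. Enumerate ν × ρ⁺ in type ρ⁺. For each k ≥ 1, choose elements x(k, α, ξ) ∈ G along this enumeration, so that each k!x(k, α, ξ) lies outside the subgroup generated by the earlier choices for that k.

Let V be free on generators e_{k,α}, for k ≥ 1 and α < ν. For ξ < ρ⁺ define ι_ξ : V → G by ι_ξ(e_{k,α}) = x(k, α, ξ). Then for ξ ≠ η and fixed k,

the elements k!(ι_ξ − ι_η)(e_{k,α}), α < ν, are non-zero and distinct.  (5)

For every g ∈ V^ω and ξ < ρ⁺, choose a free ultrafilter p(ξ, g) along which ι_ξ∘g has a limit. Let y(ξ, g) be the class of that limit in G/t(G). Call the pair (p(ξ, g), y(ξ, g)) the *record of ξ at g*.

If ξ and η have the same record at g, then (ι_ξ − ι_η)∘g has a torsion cluster point.

*Proof of (1).* Suppose μ > ρ = λ^𝔠, and take ν = 1. There are at most (2^𝔠·λ)^𝔠 = ρ systems of records. So some ξ ≠ η have the same record at every g.

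The countable group Y = (ι_ξ − ι_η)(V) is unbounded by (5). Every sequence in Y has a torsion cluster point in G. Choose a continuous homomorphism χ : G → 𝕋^ω that is injective on Y.

Each point of the closure of χ(Y) is the limit of a sequence from χ(Y), and is therefore the image of a torsion element. This closure is thus a compact torsion group. It is bounded by (F3), a contradiction.

*Proof of (2).* Suppose μ > ρ = λ. Put θ = cf λ and ν = (2^θ)⁺ < λ. Write G/t(G) = ⋃_{i<θ}F_i with |F_i| < λ. Let

D_i(ξ) = {(g, p(ξ, g), y(ξ, g)) : y(ξ, g) ∈ F_i}.

Since λ is a strong limit, each function D_i takes fewer than λ values. So at most λ ordinals ξ are alone in a fibre of some D_i. Choose any other ξ < λ⁺. For each i choose η_i ≠ ξ with D_i(η_i) = D_i(ξ), and put Δ_i = ι_ξ − ι_{η_i}. Then

for every g ∈ V^ω, some Δ_i∘g has a torsion cluster point.  (6)

We construct g violating (6), together with continuous characters χ_{i,k} of G. Put g(0) = 0, and consider step k ≥ 1.

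As ν > 𝔠^θ and ν is regular, the tuple

(χ_{i,l}(Δ_i e_{k,α}) : i < θ, 1 ≤ l < k)

is constant on a set of ν indices α. Fix α in this set. By (5), for each i at most one β satisfies

k!Δ_i(g(k − 1) + e_{k,α} − e_{k,β}) = 0.

Choose β in the same set avoiding these at most θ values. Put g(k) = g(k − 1) + e_{k,α} − e_{k,β}. For each i choose χ_{i,k} with χ_{i,k}(k!Δ_i g(k)) ≠ 1.

By construction, χ_{i,k}(Δ_i g(n)) is constant for n ≥ k. Hence every cluster point y of Δ_i∘g satisfies k!y ≠ 0 for all k. This contradicts (6).

*Proof of (3).* Suppose there is no such tree. Take a free subgroup F of size λ with G/F torsion. Take continuous characters χ_β, β < λ, that separate the points of F. For α ≤ λ let

N_α = ⋂_{β<α} ker χ_β.

The closed subgroup N_λ meets F trivially, so it is torsion. By (F3), mN_λ = 0 for some m. For α < λ we have |G/N_α| < μ, and therefore |nN_α| ≥ μ for all n ≥ 1.

Fix α < λ and k ≥ 1. The group k!N_α meets at least |mk!N_α| ≥ μ cosets of N_λ. Consider the tree whose nodes at level β < λ are the cosets of N_β meeting k!N_α, ordered across levels by reverse inclusion. It has at least μ cofinal branches, so it has more than λ nodes. Hence, for some β with α ≤ β < λ, the group k!N_α meets more than λ cosets of N_β.

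We can therefore choose recursively ordinals 0 = α₁ ≤ α₂ ≤ ⋯ below λ and elements x_k ∈ N_{α_k} such that

k!(x₁ + ⋯ + x_k) ∉ F + N_{α_{k+1}}.

A cluster point y of the partial sums lies in x₁ + ⋯ + x_k + N_{α_{k+1}} for every k. Thus k!y ∉ F for every k, although G/F is torsion. This is a contradiction. ∎

## 7. Groups of size at most ℵ₂

**Silver's principle W** asserts that there are

- a tree of height ω₁ with countable levels T_α;
- a set 𝔅 of ℵ₂ cofinal branches;
- countable families 𝒲_α of subsets of T_α,

such that for every countable X ⊆ 𝔅, the set {b(α) : b ∈ X} belongs to 𝒲_α for all sufficiently large α < ω₁. Here b(α) is the node of b at level α. Silver proved that W holds in L; see [Bu], [Ka].

The next construction adapts the method of hereditarily finally dense sets from [HJ] and [DS2]. We need the additional conclusion about selective ultrafilters in order to take products with the groups of Corollary 7.

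**Proposition 10.** Assume CH and W. Let |G| ≤ ℵ₂ and r(G) ≥ ℵ₁, and suppose each κ_q(G) is finite or uncountable. Then G has a group topology without non-trivial convergent sequences in which any finitely many sequences have limits along a common selective ultrafilter.

*Proof.*

**Coordinates.** By Lemma 1, choose subgroups S_α ≤ G, α < ω₁, whose sum is direct. Take each S_α to be a direct sum of ℵ₀ cyclic groups of each order q for which κ_q(G) is uncountable. The domains of any countably many stacks in G then embed in S_α with independent images.

In a divisible hull of G, take divisible hulls R_α of the S_α. Their sum is direct and is a direct summand. With C = ℚ ⊕ ℚ/ℤ, we may therefore assume

G ≤ D = (⊕_{α<ω₁}R_α) ⊕ C^(𝔅).

Write x_γ for the R_γ-component of x. Put

H_α = (⊕_{β<α}R_β) ⊕ C^(T_α),

a countable group. Define π_α : D → H_α to fix R_β for β < α, kill R_β for β ≥ α, and send the copy of C indexed by b identically onto the copy indexed by b(α).

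For β ≤ α, the map π_β factors through π_α. On any countable set, π_α is injective for all large α.

**Claim.** There are countable sets 𝒮_α of stacks in H_α such that every stack s in G has π_αs ∈ 𝒮_α for all large α.

By CH, enumerate in type ω₁ the pairs (γ, s′) where s′ is a stack in H_γ. Suppose γ ≤ α and Y ∈ 𝒲_α projects injectively into T_γ. Then at most one stack with values in (⊕_{β<γ}R_β) ⊕ C^(Y) projects to s′. Let 𝒮_α consist of the stacks obtained in this way from the first α pairs.

Given s, choose γ and a countable X ⊆ 𝔅 such that s takes values in (⊕_{β<γ}R_β) ⊕ C^(X) and the branches in X are distinct at level γ. For large α, the stack π_αs is obtained from (γ, π_γs) and Y = {b(α) : b ∈ X}. This proves the claim.

**Codes.** For each stack s = (L, σ) in G, fix γ_s < ω₁ such that:

- the values of s have no R_β-component for β ≥ γ_s;
- π_αs ∈ 𝒮_α for all α ≥ γ_s.

For α ≥ γ_s, the *α-code* of s is (γ_s, π_αs). There are only countably many α-codes. The α-code determines the β-code whenever γ_s ≤ β ≤ α.

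**The recursion.** Let 𝕂 = 𝕋^ω. At stage α we choose ψ_α ∈ Hom(H_α, 𝕂), and χ_{β,α} ∈ Hom(R_α, 𝕂) for all β ≤ α. These define homomorphisms φ_β : D → 𝕂 by

φ_β(x) = ψ_β(π_βx) ∏_{γ≥β} χ_{β,γ}(x_γ).

For each s we also choose a homomorphism y_s : L → S_{γ_s}, depending only on its γ_s-code. For α ≥ γ_s we choose an infinite X_{s,α} ⊆ ω, depending only on its α-code. These sets will decrease modulo finite sets and satisfy

lim_{n∈X_{s,α}} φ_β∘σ_n = φ_β∘y_s for all β ≤ α.  (7)

All values in (7) are determined by the end of stage α. By CH, fix a list (e_α)_{α<ω₁} in which every function ω → ω occurs cofinally often. Stage α has three steps.

*Step 1: codes with γ_s < α.* For each such code choose an infinite X′ almost contained in all the earlier sets X_{s,β}. The maps σ′_n = π_α∘(σ_n − y_s) form a stack in H_α determined by the code.

Apply Lemma 3(a), with the cofinite filter, to finitely many coordinates of 𝕂 at a time. It shows that for comeagre many ψ in the compact metrizable group Hom(H_α, 𝕂),

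every point of Hom(L, 𝕂) is a cluster point of (ψ∘σ′_n)_{n∈X′}.  (8)

The injective ψ are also comeagre, since for each h ≠ 0 the condition ψ(h) ≠ 1 is open and dense. Choose an injective ψ_α satisfying (8) for all these codes.

For each code choose an infinite X″ ⊆ X′ along which ψ_α∘σ′_n → 1. Since φ_α∘(σ_n − y_s) = ψ_α∘σ′_n, condition (7) holds along X″.

*Step 2: codes with γ_s = α.* The maps φ_β∘σ_n for β ≤ α are now determined and depend only on the code. By diagonalization, choose an infinite X″ along which they converge for every β ≤ α, say to θ_{s,β}.

Choose embeddings y_s : L → S_α whose images, over the distinct codes, are independent. Since 𝕂 is divisible, we can choose χ_{β,α} with χ_{β,α}∘y_s = θ_{s,β} for all these codes. Again (7) holds along X″.

*Step 3.* For every α-code, choose an infinite X_{s,α} ⊆ X″ on which e_α is constant or injective.

**Verification.** Give G the topology induced by the φ_α. If d ≠ 0, then φ_α(d) = ψ_α(π_αd) ≠ 1 for all large α. So the topology is Hausdorff.

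By Step 3, the sets X_{s,α} and the cofinite sets generate a selective ultrafilter. By (7), σ_n(x) tends to y_s(x) along it for each x ∈ L. Lemma 2 now gives the required limits, since an injective image of a selective ultrafilter is selective.

If an injective sequence converged, Lemma 2 would give a stack s and x ≠ 0 such that σ_n(x) converges. This contradicts (8) at any α > γ_s. ∎

## 8. Proofs of Theorems A and C

**Proof of Theorem A.** The implication (2) ⇒ (1) is trivial.

*(1) ⇒ (3).* Condition (a) follows from (F1) and (F2). Suppose G is unbounded, and put λ = r(G) and μ = μ(G). Then μ ≥ λ ≥ ℵ₁. As μ is the size of an infinite countably compact group mG, it has uncountable cofinality. There are three cases.

- If λ = ℵ₁, Theorem 9(1) gives μ ≤ ℵ₂.
- If cf λ > ℵ₁, then λ^𝔠 = λ, so Theorem 9(1) gives μ = λ.
- Otherwise λ is singular, hence a strong limit, and Theorem 9(2) gives μ = λ.

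In every case (b) holds.

*(3) ⇒ (2).* Under GCH, κ^ω = κ whenever cf κ > ω. If G is bounded or μ(G) = r(G), Theorem 6 therefore applies. The only remaining case is r(G) = ℵ₁ and μ(G) = ℵ₂.

Choose m with |mG| = ℵ₂, and a pure subgroup of size ℵ₂ containing mG. By (F5), this subgroup has a bounded complement, which is a direct sum of cyclic groups of finitely many prime-power orders.

For each order, move all the cyclic summands of that order into the pure subgroup if there are at most ℵ₂ of them. Otherwise move exactly ℵ₂ of them. We obtain G = G₀ ⊕ G₁, with |G₀| = ℵ₂ and G₁ bounded. For every prime power q, one of the following holds:

- κ_q(G₁) = 1 and κ_q(G₀) = κ_q(G);
- κ_q(G₁) = κ_q(G) ≥ ℵ₃ and κ_q(G₀) = ℵ₂.

Thus Proposition 10 applies to G₀ and Corollary 7 applies to G₁. The product topology has no non-trivial convergent sequences.

Given finitely many sequences in G, their G₀-components have limits along a common selective ultrafilter. Their G₁-components have limits along that same ultrafilter. So the product topology is good. ∎

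**Proof of Theorem C.** Let G = ℝ ⊕ (ℚ/ℤ)^(2^𝔠). Then r(G) = 𝔠 and μ(G) = 2^𝔠, and each mG[n] is trivial or has size 2^𝔠. So PS and CC hold. By Theorem A, in L this group admits a countably compact group topology.

For the other direction we use Mitchell's method of bounding the number of branches of trees [M]. Start with a model V of GCH, and put θ = ℵ_{ω₂}. In V, let P be the poset of finite partial functions ω₂ → 2. For a set S, let Q_S be the poset of countable partial functions S → 2.

Force with Q_θ × P. This forcing is ω₂-cc and preserves cofinalities. The standard count of names gives 𝔠 = ℵ₂ and 2^{ℵ₁} = θ in the extension. By König's theorem,

2^𝔠 > θ = 𝔠^{ℵ₁}.

By Theorem 9(3), it suffices to show that every tree of height ω₂ and size ℵ₂ in the extension has at most ℵ₃ cofinal branches.

Code such a tree by a subset of ω₂. By the chain condition, it belongs to the intermediate extension V′ by Q_S × P, for some S ⊆ θ of size ℵ₂ in V. In V′ we have 2^{ℵ₂} = ℵ₃.

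The remaining forcing is R = Q_{θ∖S}, computed in V. The product (Q_S × P) × R × R is isomorphic to Q_θ × P. Hence R × R is ω₂-cc in V′.

Suppose a condition of R forces that ḃ is a cofinal branch not in V′. For any α < ω₂, extend this condition to decide ḃ(α). Since ḃ is new, there are two further extensions that decide ḃ(β) differently for some β > α.

Working in V′, choose such pairs (p_i, p′_i) for i < ω₂, with levels α_i < β_i and with α_j > β_i whenever j > i. These pairs form an antichain in R × R. Indeed, a common extension of the pairs i < j would give two different nodes at level β_i below a single node at level α_j. This contradicts the chain condition.

So every cofinal branch belongs to V′, and there are at most ℵ₃ < 2^𝔠 of them. In this model G admits no countably compact group topology. ∎
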